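\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[citecolor=blue,colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\eps{\varepsilon}
\def\cS{\mathcal S}
\def\cE{\mathcal E}
\def\cX{\mathcal X}
\def\one{\mathbf 1}
\def\la{\langle}
\def\ra{\rangle}

\title[A Third Scattering Channel for NLS]{A Third Scattering Channel for $1D$ Defocusing NLS with a Short Range Steplike Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the defocusing $L^2$-supercritical NLS on the line with a nonnegative steplike potential. For every $\gamma<2$ we construct a smooth potential, approaching its limits like $|x|^{-\gamma}$, for which scattering fails at every value of the mass, although there are no eigenvalues and all linear solutions scatter. The nonscattering solutions are gap solitons which escape to infinity with vanishing speed. If $\gamma>2$, small solutions scatter for every nonnegative potential, so the exponent is sharp.
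\end{abstract}

\maketitle

\section{Introduction}

This paper concerns asymptotic completeness for the Cauchy problem
\begin{equation}\label{NLSV}
\left\{\begin{aligned}
i\partial_tu+\partial_x^2u-Vu&=|u|^\alpha u,\quad (t,x)\in\R\times\R,\quad\alpha>4,\\
u(0)&=u_0\in H^1(\R),
\end{aligned}\right.
\end{equation}
where $V$ is a continuous, nonnegative, short range steplike potential:
\begin{equation}\label{short}
V\ge0,\qquad |V(x)-\one_{x>0}|\lesssim\la x\ra^{-\gamma}\quad\text{for some }\gamma>1.
\end{equation}
Solutions are global by conservation of mass and energy. For $V=0$ they all scatter, by a theorem of Nakanishi \cite{N}. In the presence of a step one expects one free wave for each end of the line.

\begin{definition}
A function $u\in\mathcal C(\R;H^1)$ has \emph{double scattering channels} if there are $f_\pm,g_\pm\in H^1$ such that
\[
\lim_{t\to\pm\infty}\|u(t)-e^{it\partial_x^2}f_\pm-e^{it(\partial_x^2-1)}g_\pm\|_{H^1}=0.
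\]
\end{definition}

For the linear equation, \eqref{short} is all that is needed. The operator $-\partial_x^2+V$ has no eigenvalues, since it is positive and $V$ is integrable at $-\infty$. Every linear solution with $H^1$ data has double scattering channels: this is due to Davies and Simon \cite{DaSi} in $L^2$, and to Forcella and Visciglia \cite[Theorem 1.8]{FV} in $H^1$.

For \eqref{NLSV}, Forcella and Visciglia \cite[Theorem 1.2]{FV} obtained double scattering channels for all data. They assume in addition that $V'\to0$ at infinity, that $V$ is repulsive ($xV'\le0$), and that the linear flow satisfies the $L^1$--$L^\infty$ dispersive estimate, for which see \cite{DS}. Repulsivity is also assumed in the results of \cite{BV,H,La} on decaying potentials, and it is asked in \cite[Remark 1.7]{FV} whether it is necessary for scattering.

The nonlinearity is defocusing and supercritical, and there are no bound states. It is thus tempting to regard the additional assumptions as technical, and to expect that linear completeness implies nonlinear completeness, at least for small data. Our main result is that this is false.

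\begin{theorem}\label{main}
Let $\alpha>4$ and $1<\gamma<2$. There is $V\in\mathcal C^\infty(\R)$, which satisfies \eqref{short} and all of whose derivatives are $O(\la x\ra^{-\gamma})$, with the following property. For every $M>0$ there is a solution of \eqref{NLSV} with $\|u_0\|_{L^2}^2=M$ and $\|u_0\|_{H^1}^2\le2M$ such that
\[
\liminf_{t\to+\infty}\|u(t)-e^{it\partial_x^2}f-e^{it(\partial_x^2-1)}g\|_{L^2}^2\ge M\qquad\forall\,f,g\in L^2.
\]
\end{theorem}

The restriction on $\gamma$ is sharp, up to the endpoint.

\begin{theorem}\label{small}
Let $\alpha>4$ and let $V$ be continuous and satisfy \eqref{short} with $\gamma>2$. Then every solution of \eqref{NLSV} with $\|u_0\|_{H^1}$ small enough has double scattering channels.
\end{theorem}

\begin{remark}
The potential of Theorem \ref{main} is not repulsive. It also violates the dispersive estimate, which would imply small data scattering. Thus these two assumptions cannot both be removed from \cite[Theorem 1.2]{FV}. We do not address whether one of them alone suffices, nor the case $\gamma=2$.
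\end{remark}

Theorem \ref{main} follows from a more precise statement, which identifies the missing channel and shows that only the tail of $V$ matters.

\begin{theorem}\label{tail}
Let $\alpha>4$ and $1<\gamma<2$. There are $\nu\in(0,1/2)$ and a real function $W\in\mathcal C^\infty([1,\infty))$, with $|W^{(l)}(x)|\le C_lx^{-\gamma(1+l/2)}$ for all $l\ge0$, such that the following holds. Let $V\in L^\infty(\R;\R)$ be equal to $1+W$ near $+\infty$, and let $M>0$. Then \eqref{NLSV} has a solution with
\begin{equation}\label{ME}
\int|u|^2dx=\int\Big(|\partial_xu|^2+V|u|^2+\frac2{\alpha+2}|u|^{\alpha+2}\Big)dx=M
\end{equation}
and, for some function $x_*(t)=t^{\nu+o(1)}$,
\begin{equation}\label{escape}
\lim_{t\to+\infty}\int_{|x-x_*(t)|>\epsilon x_*(t)}|u(t,x)|^2dx=0\qquad\forall\,\epsilon>0.
\end{equation}
\end{theorem}

\begin{remark}
Let $V_0\ge0$ be bounded, with $V_0-\one_{x>0}=o(|x|^{-\gamma})$ for some $\gamma\in(1,2)$. Apply Theorem \ref{tail} with an exponent in $(\gamma,2)$ and attach the tail to $V_0$ far away. We see that small data scattering is destroyed by a perturbation of $V_0$ which is arbitrarily small in the norm $\|\la x\ra^\gamma\cdot\|_{L^\infty}$. For $\gamma$ close to $1$ this applies to any given potential of \cite[Theorem 1.2]{FV}.

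One may also take $V=1$ near $-\infty$ and subtract the constant. This gives a decaying short range potential (possibly with eigenvalues) for which the defocusing NLS has arbitrarily small solutions that do not resolve into a standing wave and radiation.
\end{remark}

\begin{remark}
A solution satisfying \eqref{escape} leaves every compact set, but more slowly than any free wave. Such \emph{weakly localized} states are a basic obstruction in nonlinear scattering theory. Tao \cite{T} excluded them for radial defocusing NLS with compactly supported potentials in high dimension. On the line, for potentials with $V=O(|x|^{-2})$ and $V'=O(|x|^{-3})$, Soffer and Stewart \cite{SS} split every solution into a free wave and a part confined to $|x|\le t^{1/2+}$. They remark that constructing a spreading example in one dimension is likely to be difficult. Examples are known for time dependent potentials in higher dimensions \cite{SW}, and, along a sequence of times, for a focusing saturated nonlinearity at a critical mass \cite{So}. We know of no earlier example for an autonomous defocusing equation.
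\end{remark}

The tail $W$ is a chain of wells, of slowly increasing size, separated by barriers. Locally it has a very narrow spectral band, which we place at the threshold energy. Near the top of a band the effective mass is negative, so the defocusing nonlinearity acts as a focusing one and produces solitons; see \cite{SM,IW}, and \cite{PS} for moving gap solitons in periodic media. We tune the chain so that such a soliton travels forever with constant mass and energy. Its spectral width tends to zero along the way, which is impossible for a linear wave.

The proof has two parts. We first build an approximate solution to every order. We then show that the linearized flow around it loses only powers of time, once one unstable direction is removed. This backward scheme is familiar from focusing problems, see \cite{KMR,NR}, and the treatment of the unstable direction follows \cite{DM,CMM}. The new difficulty is that the linearized energy is unbounded in both directions, because of the higher bands and of the wells already crossed. We deal with it by a spectral cutoff of the exact operator, placed in a gap which exists only near the soliton.

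\subsection{Notations}
We write $\|\cdot\|$ for the $L^2$ norm, $\la f,g\ra=\Re\int f\bar g$, $\sigma=\alpha/2>2$ and $F(u)=|u|^\alpha u$. The derivatives $F',F''$ are taken in the real sense. From Section \ref{sec:pot} on we multiply solutions by $e^{it}$, so that the equation and its energy become
\begin{equation}\label{eq}
i\partial_tu=Hu+F(u),\quad H=-\partial_x^2+V-1,\quad E(u)=\la Hu,u\ra+\frac2{\alpha+2}\int|u|^{\alpha+2}.
\end{equation}

\section{Strichartz estimates and small data}

\begin{proof}[Proof of Theorem \ref{small}]
We first show that $\la x\ra^{-\gamma/2}$ is smooth, in the sense of Kato \cite{K}, for $-\partial_x^2+V$. Continuity of $V$ is not used here. For $\Im\lambda\ge0$ let $k_-=\sqrt\lambda$ and $k_+=\sqrt{\lambda-1}$ lie in the closed first quadrant, and let $J_\pm\sim e^{\pm ik_\pm x}$ be the Jost solutions at $\pm\infty$. Since $V-\one_{x>0}$ has a finite first moment, the usual Volterra estimates \cite{DT} on each half-line give
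\[
|J_\pm(x)|\lesssim e^{-|x|\Im k_\pm},\qquad |J_\mp(x)|\lesssim\la x\ra e^{|x|\Im k_\pm}\qquad(\pm x\ge0).
\]
They also show that the Wronskian is continuous in $\lambda$, and of size $|\lambda|^{1/2}$ at infinity.

The Wronskian does not vanish. For $\lambda\notin\R$ this follows from self-adjointness. For $\lambda>0$ we have $\Im(\bar J_-J_-')<0\le\Im(\bar J_+J_+')$. For $\lambda\le0$ both solutions are positive and convex, with $J_+'<0\le J_-'$. Hence the resolvent kernel is $O(\min(\la x\ra,\la x'\ra))$. As $\gamma>2$, the resolvent with the weight $\la x\ra^{-\gamma/2}$ on both sides is uniformly Hilbert--Schmidt, which proves the claim.

The pure step $\one_{x>0}$ satisfies the dispersive estimate \cite{DS}, hence the $L^4_tL^\infty_x$ Strichartz estimate. We transfer the latter to $V$ as in \cite[Theorem 4.1]{RS}: Duhamel's formula, Kato smoothness for both operators and the Christ--Kiselev lemma give $\|e^{it(\partial_x^2-V)}f\|_{L^4L^\infty}\lesssim\|f\|$. Thus, on any time interval containing $0$,
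\[
\|u\|_{L^4L^\infty}\lesssim\|u_0\|+\|u_0\|\,\|u\|_{L^\infty H^1}^{\alpha-4}\|u\|_{L^4L^\infty}^4.
\]
For small data a continuity argument yields $u\in L^4(\R;L^\infty)$, so $F(u)\in L^1(\R;H^1)$. The linear flow is uniformly bounded on $H^1$, hence $u$ is asymptotic in $H^1$ to linear solutions as $t\to\pm\infty$. We conclude by \cite[Theorem 1.8]{FV}.
\end{proof}

\section{The potential}\label{sec:pot}

Fix $p$ so large that
\begin{equation}\label{p}
p(1-2/\sigma)\ge300,\qquad p/\sigma-5>\tfrac\gamma2(1+p/\sigma).
\end{equation}
Let $\chi_+$ be smooth and nondecreasing, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For a sequence with $s_1\ge4$ and $s_{j+1}\ge s_j^2$, to be chosen in Section \ref{sec:choice}, put
\[
G(y)=1+\sum_{j\ge1}\chi_+(y/s_j).
\]
Then $j\le G\le j+1$ on $[s_j,s_{j+1}]$, $G=y^{o(1)}$, and $|G^{(l)}|\le C_ly^{-l}$ for $l\ge1$, with $C_l$ independent of the sequence. The growth of $G$ is what allows one potential to serve all masses.

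For $y\ge1$ set $\mu=y^p$, $\omega=y^6$, $\theta=\omega-y$, and
\begin{equation}\label{B}
\beta=\theta'\Big(\frac G{c_\sigma\mu}\Big)^{1/\sigma},\qquad\delta=\frac{\theta'}{\mu\beta^2},\qquad B=\beta^2(\delta^2+\sin^2\omega),
\end{equation}
where $c_\sigma=\frac1\pi\int_\R(1+r^2)^{-1-\sigma/2}dr$. For large $y$ we have $y^{-p-6}\le\delta\le y^{-300}$. We define the space variable and the potential by
\begin{equation}\label{W}
x(y)=1+\int_1^yB^{-1/2}\,d\theta,\qquad W=-B-\frac{B_{\theta\theta}}4+\frac{3B_\theta^2}{16B}.
\end{equation}
This is the classical amplitude--phase substitution \cite{Mi}. Since $\partial_x=B^{1/2}\partial_\theta$, direct differentiation gives
\begin{equation}\label{liouville}
(-\partial_x^2+W)(B^{-1/4}v)=-B^{3/4}(v_{\theta\theta}+v).
\end{equation}
The wells lie at the zeros of $\sin\omega$.

\begin{lemma}\label{decay}
We have $x(y)=y^{1+p/\sigma+o(1)}$, $x(y\pm\log^2y)=(1+o(1))x(y)$, and $|\partial_x^lW|\le C_lx^{-\gamma(1+l/2)}$.
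\end{lemma}
\begin{proof}
Let $D=(\delta^2+\sin^2\omega)^{1/2}$. The mean of $1/D$ over a period is comparable to $\log y$. So the mean of $dx/dy$ is comparable to $(\mu/G)^{1/\sigma}\log y$, which gives the first two claims.

Next, $W/\beta^2$ is a polynomial in the bounded functions $D$, $\cos\omega$, $\delta/D$, $\sin\omega/D$, whose coefficients are symbols of order zero in $y$. This class is stable under $D\partial_\theta$, and $\partial_x=\beta D\partial_\theta$. Hence $|\partial_x^lW|\lesssim\beta^{2+l}$. Finally $\beta=y^{5-p/\sigma+o(1)}\lesssim x^{-\gamma/2}$ by \eqref{p}.
\end{proof}

The mass and the nonlinear energy will be carried by the weights
\[
P=\frac\delta{\delta^2+\sin^2\omega},\qquad\tilde P=c_\sigma^{-1}(\delta P)^{\sigma/2}P.
\]

\begin{lemma}\label{average}
We have $P\sin^2\omega\le\delta$ and $\tilde P\lesssim P$. Each of $P-1$ and $\tilde P-1$ is of the form $T'+O(y^{-5})$ with $T=O(y^{-5})$.
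\end{lemma}
\begin{proof}
The first claims are clear. Regard $P,\tilde P$ as functions of independent variables $(y,\omega)$. They are $\pi$-periodic in $\omega$ with mean $1+O(\delta)$, and $|\partial_yP|+|\partial_y\tilde P|\lesssim P/y$. Take for $T$ the $\omega$-primitive of the mean zero part, divided by $\omega'$.
\end{proof}

\section{Linear estimates near the threshold}\label{sec:lin}

Let $V$ be as in Theorem \ref{tail}. Let $s$ be large, so that $V=1+W$ for $y\in I:=[s/2,2s]$. It will be the position of the soliton. Put
\[
\eta=y-s,\quad h=s^{-5},\quad m=\frac{\mu(s)}{\mu(y)},\quad\rho=\frac Pm,\quad H_s=\mu(s)H.
\]
We use the norms
\[
\|\psi\|_*^2=\la(1+|H_s|)\psi,\psi\ra,\qquad\|\psi\|_-^2=\la(1+\max(-H_s,0))\psi,\psi\ra,
\]
and note that $\|\psi\|_{H^1}\lesssim\|\psi\|_*\lesssim\mu(s)^{1/2}\|\psi\|_{H^1}$.

We write $\psi\leftrightarrow v$ if $\psi=\mu(s)^{-1/2}B^{-1/4}v$ on $I$. Primes and norms of $v$, and of the functions derived from it, refer to the variable $y$. By \eqref{B},
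\begin{equation}\label{dict}
|\psi|^2dx=|v|^2\rho\,dy,\qquad\mu(s)F(\psi)\leftrightarrow nF(v),\quad\text{where }\rho n=Gm^{-\sigma}\tilde P.
\end{equation}
Define the amplitudes $a,b$ by
\[
v=a\cos\omega+b\sin\omega,\qquad v_\theta=-a\sin\omega+b\cos\omega.
\]
If $H_s\psi\leftrightarrow f$, then \eqref{liouville} reads $\theta'(v_{\theta\theta}+v)=-\rho f$. Equivalently,
\begin{equation}\label{system}
a'=-b+\rho f\sin\omega,\qquad b'=a-\rho f\cos\omega.
\end{equation}
By Lemma \ref{average}, a factor $\sin\omega$ makes a term negligible. In particular, with $e=\rho f\sin\omega$, on subintervals of $I$ we have
\begin{equation}\label{sin}
\|e\|\lesssim\delta^{1/2}\|H_s\psi\|,\quad
\|v-a\cos\omega\|_{L^2(\rho)}+\|v\cos\omega-a\|_{L^2(\rho)}\lesssim\delta^{1/2}(\|a\|+\|b\|).
\end{equation}
So we expect $H_s$ to act on $a$ as $m(\partial_y^2+1)$. The next three lemmas make this precise.

\begin{lemma}\label{local}
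There are $C,r_0>0$ such that, for $Ch\le r\le r_0$ and $\psi\in H^2$,
\[
\|a\|_{L^2(I)}+r\|b\|_{L^2(I)}\lesssim\|\psi\|+r^2\|H_s\psi\|.
\]
\end{lemma}
\begin{proof}
Let $J\subset I$ be an interval of length $r$, let $y_0\in J$ and $A=\sup_J(|a|+r|b|)$. Write $\|\cdot\|_J$ for the $L^2(dx)$ norm on $\{y\in J\}$. Lemma \ref{average} gives $\int_J\rho\lesssim r$, and $\int_J\rho|g|^2\gtrsim r\sup_J|g|^2$ for affine $g$. Take $g=a(y_0)-b(y_0)(y-y_0)$. By \eqref{system},
\[
|a-g|+r|b-b(y_0)|\lesssim r^2A+r^{3/2}\|H_s\psi\|_J\quad\text{on }J.
\]
By \eqref{sin}, $\int_J\rho|a|^2\lesssim\|\psi\|_J^2+\delta A^2/r$. Therefore
\[
r^{1/2}A\lesssim\|\psi\|_J+r^2\|H_s\psi\|_J+(r^2+\delta^{1/2}/r)\,r^{1/2}A.
\]
We absorb the last term, square and sum over $J$.
\end{proof}

\begin{lemma}[Local spectral gaps]\label{gap}
There is $C_1$ such that, for every Borel set $\Lambda\subset(-\infty,-C_1s^{10}]\cup[\frac{11}{10},2s^{20}]$,
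\[
\|\one_{|\eta|\le s^{1/4}}\one_\Lambda(H_s)\|_{L^2\to L^2}\lesssim s^{-10}.
\]
\end{lemma}
\begin{proof}
Let $w=(e^{-(|\eta|-s^{1/4})_+/10}-e^{-\sqrt s/20})_+$. It is supported in $|\eta|\le\sqrt s$, and $|w'|\le w/10+e^{-\sqrt s/20}$. Suppose that $\|\psi\|=1$ and $\|(H_s-\lambda)\psi\|\le\epsilon$, where $\epsilon=s^{-40}$ if $\lambda\in[\frac{11}{10},2s^{20}]$, and $\epsilon=s^{-p-20}$ if $\lambda\le-C_1s^{10}$. We claim that $\|w\psi\|\lesssim\epsilon$.

This suffices. Since $H_s\ge-Cs^p$, each of the two spectral ranges is covered by $O(s^{-20}\epsilon^{-2})$ intervals of length $\epsilon$. We sum over them by the Cauchy--Schwarz inequality.

\emph{Case 1: $\lambda>0$.} Lemma \ref{local} gives $\|a\|+\|b\|\lesssim s^{20}$ on $I$. Multiply the second equation of \eqref{system} by $w^2\bar a$, integrate by parts, and use the first equation and \eqref{sin}. We get
\[
\int w^2\big(|b|^2+(\lambda\rho-1)|a|^2\big)\le2\int|ww'ab|+\epsilon\|wa\|_{L^2(\rho)}+O(s^{-100}).
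\]
By Lemma \ref{average}, $\int w^2(\rho-1)|a|^2=o(1)\int w^2(|a|^2+|b|^2)+O(s^{-100})$. Since $\lambda\ge\frac{11}{10}$ and $\frac15|ab|\le\frac12|b|^2+\frac1{50}|a|^2$, it follows that $\|wa\|_{L^2(\rho)}\lesssim\epsilon$. The claim follows from \eqref{sin}.

\emph{Case 2: $\lambda<0$.} In the variable $\theta$, consecutive zeros $\theta_l$ of $\sin\omega$ are at distance at most $\pi-c_0h$, with $c_0>0$. Let $\tilde\psi\leftrightarrow\tilde v$ be supported in $|\eta|\le\sqrt s$. Apply the sharp Poincar\'e inequality on each $[\theta_l,\theta_{l+1}]$ to $\tilde v$ minus its affine interpolant. With a smaller $c_0$,
\[
\int|\tilde v_\theta|^2d\theta\ge(1+2c_0h)\int|\tilde v|^2d\theta-Ch^{-1}\sum_l|\tilde v(\theta_l)|^2.
\]
On $|\theta-\theta_l|\le\delta$ we have $\rho\,dy\gtrsim h\delta^{-1}d\theta$. Hence $\sum_l|\tilde v(\theta_l)|^2\lesssim h^{-1}\|\tilde\psi\|^2+\delta\int|\tilde v_\theta|^2d\theta$, and so
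\[
\la H_s\tilde\psi,\tilde\psi\ra=\int(|\tilde v_\theta|^2-|\tilde v|^2)d\theta\ge c_0h\int|\tilde v|^2d\theta-Ch^{-2}\|\tilde\psi\|^2.
\]
We use this for $\tilde\psi=w\psi$ in the identity
\[
\la(H_s-\lambda)w\psi,w\psi\ra=\la(H_s-\lambda)\psi,w^2\psi\ra+\int w_\theta^2|v|^2d\theta.
\]
Since $w_\theta^2\lesssim h^2w^2+e^{-\sqrt s/10}$ and $\int_I|v|^2d\theta\le s^C$, the last term is absorbed up to an error $O(s^{-\infty})$. For $C_1$ large we obtain the claim.
\end{proof}

We now extract the envelope of $\psi$. Let $c>0$ be small. Let $0\le\chi\le1$ be a fixed smooth cutoff in the variable $\eta/(cs)$, equal to $1$ for $|\eta|\le cs/2$ and to $0$ for $|\eta|\ge cs$. Let $K=sK_0(s\,\cdot)$, where $0\le K_0\in\mathcal C_c^\infty$ and $\int K_0=1$. Put
\[
\cS\psi=\chi m\,K*(\rho v\cos\omega).
\]

\begin{lemma}\label{envelope}
As operators on $L^2$,
\begin{equation}\label{S0}
\|\cS\|+s\|\partial_s\cS\|\lesssim1,\qquad\|\cS\one_{[s^{20}/2,\infty)}(H_s)\|\lesssim s^{-1}.
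\end{equation}
Let $\psi$ have $H_s$-spectrum in $[-3C_1s^{10},\frac65]$, and set $z=\cS\psi$, $I'=[2s/3,3s/2]$. Then
\begin{gather}
\|a\|_{H^1(I')}+\|b\|_{L^2(I')}+\|z\|_{H^1}\lesssim\|\psi\|_*,\label{S1}\\
\|z-\chi a\|+\|\cS H_s\psi-m(z''+z)\|\lesssim s^{-1}\|\psi\|_*.\label{S2}
\end{gather}
Moreover, for $\frac54\le\Omega\le6$ and with $C$ independent of $c$, as $s\to\infty$,
\begin{equation}\label{S3}
\|z'\|^2+(\Omega-1)\|z\|^2\le(1+Cc+o(1))\la(\Omega-H_s)\psi,\psi\ra.
\end{equation}
\end{lemma}
\begin{proof}
We have $|K*(\rho g)|^2\le(K*\rho)\,K*(\rho|g|^2)$, and $K*\rho=1/m+O(1/s)$ by Lemma \ref{average}. Hence $\|\cS\|\le1+Cc+o(1)$, and $\partial_s\cS$ is bounded in the same way. By \eqref{system}, for every $\psi\in H^2$,
\begin{equation}\label{SH}
\cS H_s\psi=\chi m\,K*(a''+a-e').
\end{equation}
By Lemma \ref{local} with $r=Ch$, the right side is $O(s^2\|\psi\|+s^2h^2\|H_s\psi\|)$ in $L^2$. This gives the second bound in \eqref{S0}.

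For \eqref{S1}, split $\psi=\sum\psi_l$ spectrally, with $1+|H_s|\sim4^l$ on $\psi_l$. Since $2^l\lesssim1/h$, Lemma \ref{local} with $r\sim2^{-l}$ gives $\|a_l\|+2^{-l}\|b_l\|\lesssim\|\psi_l\|$ on $I$. Let $\tilde\chi$ be a cutoff supported in $I$ and equal to $1$ on $I'$. For $l\le l'$, write $b_{l'}=e_{l'}-a_{l'}'$ and integrate by parts. By \eqref{system} and \eqref{sin},
\[
\Big|\int\tilde\chi\,b_l\bar b_{l'}\Big|\lesssim4^l\|\psi_l\|\|\psi_{l'}\|\lesssim2^{l-l'}\|\psi_l\|_*\|\psi_{l'}\|_*.
\]
Summation bounds $b$, hence $a'=e-b$. The bound for $a$ follows from $\sum\|\psi_l\|\lesssim\|\psi\|_*$.

Next write $\rho v\cos\omega=a/m+(P-1)a/m+\rho(v\cos\omega-a)$. After convolution with $K$, the last two terms have $H^2$ norms $O(hs^3\|\psi\|_*)$ and $O(\delta^{1/2}s^2\|\psi\|_*)$ on the support of $\chi$, by Lemma \ref{average} and \eqref{sin}. The operator $a\mapsto mK*(a/m)-K*a$ has a kernel of width $1/s$ and mass $O(s^{-2})$, so it maps $H^1$ to $H^2$ with norm $O(1/s)$. Thus
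\[
\|z-\chi K*a\|_{H^2}\lesssim s^{-1}\|\psi\|_*.
\]
Together with \eqref{SH}, this completes the proof of \eqref{S1} and \eqref{S2}.

Finally let $A=\Omega-H_s$ and $A_0=\Omega-1-\partial_y^2$. On our spectral subspace $A\gtrsim1+|H_s|$. By \eqref{S2},
\[
A_0\cS\psi=\cS A\psi+(1-m^{-1})\cS H_s\psi+O_{L^2}(s^{-1}\|\psi\|_*).
\]
So $\|A_0\cS\psi\|\le(1+Cc+o(1))\|A\psi\|$. Interpolating with the bound on $\|\cS\|$ (the Heinz inequality), we obtain \eqref{S3}.
\end{proof}

\section{Nonlinear profiles}

\subsection{The effective soliton}
Averaging \eqref{dict} and \eqref{system} near $y=s$, in the time $d\tau=dt/\mu(s)$, leads to
\[
i\partial_\tau a=a''+a+GF(a),\qquad G=G(s).
\]
This equation is focusing. Let $Q>0$ be the even decaying solution of $Q''+GQ^{\alpha+1}=\kappa^2Q$, and set
\[
\varphi(\eta)=e^{-ik\eta}Q(\eta),\qquad\Omega=1+k^2+\kappa^2.
\]
Then
\begin{equation}\label{phi}
\Omega\varphi-2ik\varphi'=\varphi''+\varphi+GF(\varphi).
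\end{equation}
The linearized operator is
\[
Lw=\Omega w-2ikw'-w''-w-GF'(\varphi)w.
\]
Conjugation by $e^{-ik\eta}$ turns it into the usual linearization at the ground state. We recall its properties.

The operator $L$ has one negative eigenvalue, positive essential spectrum, and kernel spanned by $i\varphi,\varphi'$; see \cite{W}. As $\alpha>4$, there are $e_0>0$ and exponentially decaying $Y_\pm\ne0$ with $iLY_\pm=\pm e_0Y_\pm$; see \cite{Gr,CMM}. By scaling, they depend smoothly on $(\kappa,k)$. The functions $iY_\pm$ are orthogonal to $\ker L$, and for $w\perp\ker L$,
\begin{equation}\label{coercive}
\la Lw,w\ra\ge c_0\|w\|_{H^1}^2-C\la w,iY_+\ra^2-C\la w,iY_-\ra^2,
\end{equation}
see \cite{DM,CMM}. Indeed, the form of $L$ has signature $(1,1)$ on the span of $Y_\pm$, and the conditions $\la w,iY_\pm\ra=0$ define its $L$-orthogonal complement.

\subsection{The expansion}
Let $\mathcal P_j=\{e^{-j}\le\kappa\le1,\ \frac12\le k\le2\}$.

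\begin{prop}\label{ansatz}
Let $j,r\ge1$. Assume that $G\le j+2$ on $I$, that $(\kappa,k)\in\mathcal P_j$, and that $s$ is large in terms of $j,r$. There are a smooth family $U=U(s,\kappa,k,\Phi)$, supported in $|\eta|\le\log^2s$, and a vector field
\[
\cX=2k\partial_s+\Omega\partial_\Phi+X^\kappa\partial_\kappa+X^k\partial_k
\]
with the following properties.
\begin{enumerate}
\item We have $X^\kappa,X^k=O(1/s)$ and
\[
U\leftrightarrow e^{-i\Phi}\big(\varphi\cos\omega-\varphi'\sin\omega+O(s^{-1}e^{-\kappa|\eta|/2})\big).
\]
These bounds persist under two derivatives in $(s,\kappa,k,\eta)$ at fixed $\omega$.
\item The error $R=i\mu(s)^{-1}\cX U-HU-F(U)$ and its first derivatives in the parameters are $O(s^{C_0-r})$ in $H^1$, where $C_0=C_0(\alpha,p)$.
\item We have $\cX\|U\|^2=\cX E(U)=0$. In $\mathcal C^1$ with respect to $(\kappa,k)$,
\begin{equation}\label{MEU}
\begin{aligned}
\|U\|^2&=\|Q\|^2+O(1/s),\qquad\|Q\|^2=c_\alpha G^{-2/\alpha}\kappa^{4/\alpha-1},\\
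\mu(s)E(U)&=\|Q\|^2\Big(1-k^2-\frac{\alpha-4}{\alpha+4}\kappa^2\Big)+O(1/s).
\end{aligned}
\end{equation}
\end{enumerate}
No constant depends on the sequence $(s_l)$, and those in (1) and (3) do not depend on $r$.
\end{prop}
\begin{proof}
We look for $U\leftrightarrow e^{-i\Phi}v$, with $v=a\cos\omega+b\sin\omega$. Here $a,b$ are functions of $(s,\kappa,k,\eta,\omega)$, $\pi$-periodic in $\omega$. By \eqref{dict} and \eqref{system}, we need to make the residuals
\begin{align*}
R_1&=(\omega'\partial_\omega+\partial_\eta)a+b-\rho f\sin\omega,\\
R_2&=(\omega'\partial_\omega+\partial_\eta)b-a+\rho f\cos\omega
\end{align*}
small, where the coefficients are evaluated at $(y,\omega)=(s+\eta,\omega)$ and
\[
f=\Omega v+i\Big(2k\big(\partial_s-\partial_\eta-\tfrac p{2s}\big)+X^\kappa\partial_\kappa+X^k\partial_k\Big)v-nF(v).
\]

We say that a function has \emph{order} $l$ if it is $O(s^{-l}\la\eta\ra^Ce^{-\kappa|\eta|})$ for some $C$, and the same is true after any number of the derivatives $s\partial_s$, $\partial_\kappa$, $\partial_k$, $\partial_\eta$, $\delta(s)\partial_\omega$. A residual has order $l$ if it is $g_1+\rho g_2$ with $g_1,g_2$ of order $l$. Its mean in $\omega$, denoted by square brackets, then has order $l$.

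We start from $(a,b)=(\varphi,-\varphi')$ and $X^\kappa=X^k=0$. The corresponding function
\[
v_0=e^{-ik\eta}(Q\cos\omega-Q'\sin\omega+ikQ\sin\omega)
\]
satisfies $|v_0|\sim Q\sim e^{-\kappa|\eta|}$, since $k\ge\frac12$ and $|Q'|\le\kappa Q$. For $|\eta|\le2\log^2s$, a correction of positive order is $o(|v_0|)$. So $F$ is evaluated only away from the origin, where it is smooth and homogeneous, and its Taylor expansion respects orders. This is why no condition on $\alpha$ beyond $\alpha>4$ is needed. The initial residuals have order $0$. By \eqref{phi} and the proof of Lemma \ref{average}, their means have order $1$. We now alternate two corrections.

\emph{Oscillating part.} Suppose that the residuals have order $l\ge0$ and their means have order $l+1$. Subtract $(\omega')^{-1}\int_0^\omega(R_i-[R_i])$, $i=1,2$, from $a,b$ respectively. These corrections have order $l+5$, because $\rho$ has bounded mean and $\delta\rho$ is bounded. The new residuals have order $l+1$.

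\emph{Mean part.} Suppose that the residuals have order $l\ge1$. Add to $(a,b)$ a pair $(a_l,-a_l'-[R_1])$ of order $l$, independent of $\omega$, and add terms $X_l^\kappa,X_l^k=O(s^{-l})$ to the vector field. The new means have order $l+1$ provided that
\begin{equation}\label{solve}
La_l+iX_l^\kappa\partial_\kappa\varphi+iX_l^k\partial_k\varphi=[R_1]'-[R_2].
\end{equation}
We have
\[
\la i\partial_\kappa\varphi,i\varphi\ra=\tfrac12\partial_\kappa\|Q\|^2\ne0,\quad\la i\partial_k\varphi,i\varphi\ra=0,\quad\la i\partial_k\varphi,\varphi'\ra=-\tfrac12\|Q\|^2.
\]
So the two solvability conditions determine $X_l^\kappa,X_l^k$, and there is a unique solution $a_l\perp\ker L$. To solve on the whole line we first cut off the right side of \eqref{solve} between $|\eta|=(1+2^{-l})\log^2s$ and $|\eta|=(1+2^{1-l})\log^2s$. The Green function of the constant coefficient part of $L$ is $O(e^{-\kappa|\eta|})$, and $F'(\varphi)$ decays exponentially. Hence $a_l$ has order $l$; for the derivatives we differentiate \eqref{solve}.

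After finitely many steps the residuals have order $r$ on $|\eta|\le\log^2s$. We cut off $v$ between $\frac12\log^2s$ and $\log^2s$, at a cost $O(s^{-\infty})$. Passing from $R_1,R_2$ to $R$ involves a bounded number of derivatives, each costing a fixed power of $s$. This proves (1) and (2), in fact with any fixed number of parameter derivatives in (2).

The first line of \eqref{MEU} follows from Lemma \ref{average}. For the second we substitute $HU=i\mu(s)^{-1}\cX U-F(U)-R$ and average:
\[
\mu(s)E(U)=(\Omega-2k^2)\|Q\|^2-\frac\alpha{\alpha+2}G\int Q^{\alpha+2}+O(1/s).
\]
We then use the Pohozaev identity $G\int Q^{\alpha+2}=\frac{2(\alpha+2)}{\alpha+4}\kappa^2\|Q\|^2$.

Finally, $\cX\|U\|^2=-2\mu(s)\la U,iR\ra$ and $\cX E(U)=-2\mu(s)\la HU+F(U),iR\ra$. By \eqref{MEU}, the Jacobian of $(\|U\|^2,\mu(s)E(U))$ in $(\kappa,k)$ has bounded inverse. Increasing $C_0$, we can therefore change $X^\kappa,X^k$ by $O(s^{C_0-r})$ so that both derivatives vanish. We may assume $r\ge C_0+2$, so this does not affect (1).
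\end{proof}

\subsection{Choice of the parameters}\label{sec:choice}
For each $j$, the proof of Proposition \ref{linear} below provides a small number $c=c_j$ and a large number $\ell_j$. They depend only on $\alpha,p,j$, and are valid when $G\le j+2$, $(\kappa,k)\in\mathcal P_j$ and $\|V\|_{L^\infty}\le j$. We take $\ell_j$ increasing, with $\ell_1\ge50p$, and then increasing integers $r_j\ge2\ell_j+C_0+2$. Last, we choose $s_j$ large in terms of $j$, $\ell_{j+1}$ and $r_{j+1}$. This fixes $G$ and $W$, independently of $M$ and of the rest of $V$.

Let $\Theta(1)=1$ and $s\Theta'(s)=-\ell_j\Theta(s)$ on $[s_j/2,s_{j+1}/2]$, using $\ell_1$ also on $[1,s_1/2]$. On the $j$-th interval we have $s^{-\ell_j}\le\Theta\le s^{-50p}$.

The corrections in the last proof do not depend on $j$, or on the step at which we stop. We multiply those needed to pass from order $r_{j-1}$ to order $r_j$ by $\chi_+(4s/s_j)$, before the final adjustment of $\cX$. This gives a single pair $U,\cX$ which satisfies (1) and (3), and (2) with $r=r_j$ on the $j$-th interval.

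Now fix $V$ and $M$. At leading order, the equations $\|U\|^2=M$, $E(U)=0$ give
\[
\kappa=\big(c_\alpha G^{-2/\alpha}/M\big)^{\alpha/(\alpha-4)},\qquad k^2=1-\frac{\alpha-4}{\alpha+4}\kappa^2.
\]
Since $G\sim j$, this point is interior to $\mathcal P_j$ for all large $j$. By \eqref{MEU} and the implicit function theorem, the exact equations have a nearby curve of solutions, defined for all large $s$. By (3), it is invariant under $\cX$. We follow the flow of $\mu(s)^{-1}\cX$ along it and obtain $U(t)$ such that, for large $t$,
\begin{equation}\label{U}
\begin{gathered}
i\partial_tU=HU+F(U)+R,\qquad\|R\|_{H^1}+\|\partial_tR\|_{H^1}\le\Theta(s)^2,\\
\|U\|^2=M,\qquad E(U)=0,\qquad t\sim s^{p+1}.
\end{gathered}
\end{equation}
We use $t$, $s$ and $\tau$ interchangeably as time variables; recall that $ds/d\tau=2k$.

\section{The linearized flow}

\begin{prop}\label{linear}
Let $s_-<s_+$ be two sufficiently large terms of the sequence $(3s_j)$. There is a real linear map $g\mapsto\eps$, on continuous $H^1$-valued functions on $[s_-,s_+]$, such that
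\begin{equation}\label{lin}
i\partial_t\eps=H\eps+F'(U)\eps+g,\qquad\sup\frac{\|\eps\|_*}{s^3\Theta}\le\sup\frac{\|g\|_{H^1}}{\Theta^{3/2}}.
\end{equation}
\end{prop}
\begin{proof}
Put $N_s=\mu(s)F'(U)$, $D_1=iU$ and $D_2=\partial_\tau U$. The envelopes of $U,D_1,D_2$ are
\[
q=e^{-i\Phi}\varphi(y-s),\qquad d_1=iq,\qquad d_2=-i\Omega q-2kq'.
\]
By Proposition \ref{ansatz} and \eqref{U}, $N_s$ and $\partial_\tau N_s$ are bounded on $L^2$, and
\begin{equation}\label{D}
(H_s+N_s)D_l=i\partial_\tau D_l+O_{L^2}(1/s),\qquad\|D_l\|+\|H_sD_l\|\lesssim1.
\end{equation}
For a solution of the equation in \eqref{lin}, let $d(\eps)$ be its distance from $\operatorname{span}_\R(D_1,D_2)$ in the norm $\|\cdot\|_-$. Set
\[
\mathcal N=d(\eps)+s^{-2}\|\eps\|_-+s^{-3}\|\eps\|_*,\qquad
\cE(s)=\Big(\sup\frac{\mathcal N}\Theta+\sup\frac{\|g\|_{H^1}}{\Theta^{3/2}}\Big)\Theta(s).
\]
Under boundary conditions specified in Step 5, we shall prove that
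\begin{equation}\label{goal}
\mathcal N(s_*)\le\tfrac12\cE(s_*)\qquad\forall\,s_*\in[s_-,s_+].
\end{equation}
This implies the estimate in \eqref{lin}.

Let $s_*\in[s_j,s_{j+1}]$. We work on the block $|s-s_*|\le cs_*$, and assume at first that it lies in $(s_-,s_+)$. Its right end is $s^*=(1+c)s_*$. Implicit constants depend on $j$ and $c$, but not on $\ell_j$ or $s_j$. We write $o(1)$ for quantities which are small once $s_j$ is large.

\emph{Step 1: decomposition.} On the block we use the time independent spectral projections $\Pi$, $\Pi_{\rm hi}$, $\Pi_{\rm gap}$ of $H_{s_*}$, associated with $[-2C_1s_*^{10},\frac98]$, with $(s_*^{20},\infty)$, and with the rest of the line. For small $c$, Lemma \ref{gap} applies to $\Pi_{\rm gap}$ and Lemma \ref{envelope} to $\Pi$ and $\Pi_{\rm hi}$, at every time of the block. In particular
\begin{equation}\label{drop}
\|\cS(1-\Pi)\one_{|\eta|\le s^{1/4}}\|\lesssim1/s,\qquad\|(1-\Pi)D_l\|\lesssim s^{-10}.
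\end{equation}
Lemma \ref{average} then gives $\cS\Pi D_l=d_l+O_{L^2}(1/s)$. So there is a unique decomposition
\[
\eps=\tilde\eps+\xi_1iU+\xi_2\partial_tU,\qquad\psi:=\Pi\tilde\eps,\qquad z:=\cS\psi\perp d_1,d_2,
\]
with real $\xi_1,\xi_2$. It satisfies $|\xi_1|+|\xi_2|/\mu(s)\lesssim\|\eps\|$, $\|\tilde\eps\|_-\sim d(\eps)\le\cE$ and $\|\tilde\eps\|_*\lesssim s^3\cE$. Also $\|\psi\|_*\lesssim d(\eps)$.

With $\zeta_1=\partial_\tau\xi_1$ and $\zeta_2=\mu(s)^{-1}\partial_\tau\xi_2$, we get from \eqref{U}
\begin{equation}\label{tilde}
i\partial_\tau\tilde\eps=(H_s+N_s)\tilde\eps-i\sum_l\zeta_lD_l+\tilde g,\qquad\|\tilde g\|_*\lesssim s^{-10}\cE.
\end{equation}
Lemma \ref{gap} gives $\|N_s\Pi_{\rm gap}\tilde\eps\|\lesssim s^{-10}\cE$. Moreover $\|\Pi_{\rm hi}\tilde\eps\|\lesssim s^{-10}\|\tilde\eps\|_*\lesssim s^{-7}\cE$, and $\|\Pi\cdot\|_*\lesssim s^5\|\cdot\|$. Therefore
\begin{equation}\label{psi}
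i\partial_\tau\psi=(H_s+\Pi N_s)\psi-i\sum_l\zeta_l\Pi D_l+g_1,\qquad\|g_1\|_*\lesssim\cE/s.
\end{equation}

\emph{Step 2: the envelope equation.} By \eqref{S1} and Lemma \ref{average}, terms with a factor $\sin\omega$ are negligible in $L^2(\rho)$. Since $F'$ is even, Proposition \ref{ansatz}(1) gives
\[
N_s\psi\leftrightarrow nF'(q)a\cos\omega+O_{L^2(\rho)}(\|\psi\|_*/s).
\]
Against functions that are exponentially localized in $\eta$ and bounded in $H^1$, Lemma \ref{average} allows us to replace $\rho$ by $1$ and $\rho n$ by $G=G(s)$. By \eqref{S2} we may then replace $a$ by $z$. Each replacement costs $O(1/s)$. Treating $\partial_\tau N_s$ and \eqref{D} in the same way, we obtain
\begin{equation}\label{replace}
\begin{aligned}
\cS N_s\psi&=GF'(q)z+O_{L^2}(\|\psi\|_*/s),\\
\la N_s\psi,\psi\ra&=G\la F'(q)z,z\ra+O(\|\psi\|_*^2/s),\\
\la(\partial_\tau N_s)\psi,\psi\ra&=G\la F''(q)(d_2,z),z\ra+O(\|\psi\|_*^2/s),\\
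\la\psi,(\Omega-H_s-N_s)D_l\ra&=\la z,2ikd_l'\ra+O(\|\psi\|_*/s).
\end{aligned}
\end{equation}
We apply $\cS$ to \eqref{psi} and use \eqref{S0}, \eqref{S2} and \eqref{drop}:
\begin{equation}\label{z}
i\partial_\tau z=m(z''+z)+GF'(q)z-i\sum_l\zeta_ld_l+O_{L^2}\big((\cE+|\zeta|)/s\big).
\end{equation}
Differentiating the orthogonality conditions yields $|\zeta|\lesssim\cE$.

In the frame $z=e^{-i\Phi}w(y-s)$, the main part of \eqref{z} is $\partial_\tau w=iLw$, modulo $\ker L$. Hence the quantities $A_\pm=\la w,iY_\pm\ra$ satisfy
\[
\partial_\tau A_\pm=\mp e_0A_\pm+O(\cE/s).
\]
We integrate the equation for $A_+$ from the left end of the block, and the one for $A_-$ from the right end. The block has length comparable to $s$, and $\cE$ varies on it by a factor depending only on $\ell_{j+1}$. So
\begin{equation}\label{A}
|A_+(s_*)|+|A_-(s_*)|=o(1)\cE(s_*).
\end{equation}

\emph{Step 3: the energy.} Let
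\[
\mathcal F=\la(\Omega-H_s-N_s)\psi,\psi\ra-2k\la iz',z\ra.
\]
We have $\partial_\tau H_s=O(1/s)H_s$ and $\partial_\tau(\kappa,k)=O(1/s)$. By \eqref{psi}, \eqref{drop} and \eqref{replace}, the derivative of the first term of $\mathcal F$ is, up to $O(\cE^2/s)$,
\[
2\Omega G\la F'(q)z,iz\ra-G\la F''(q)(d_2,z),z\ra-4k\sum_l\zeta_l\la z,id_l'\ra.
\]
By \eqref{z}, the derivative of the second is, with the same accuracy,
\[
-2k\int m'(|z'|^2+|z|^2)-2kG\la F''(q)(q',z),z\ra+4k\sum_l\zeta_l\la z,id_l'\ra.
\]
Gauge invariance gives $\la F''(q)(iq,z),z\ra=-2\la F'(q)z,iz\ra$. Since $d_2=-i\Omega q-2kq'$, all terms cancel except the one with $m'=O(1/s)$. Thus $|\partial_\tau\mathcal F|\lesssim\cE^2/s$, and
\begin{equation}\label{F}
\mathcal F(s_*)\lesssim\mathcal N(s^*)^2+\ell_j^{-1}\cE(s_*)^2.
\end{equation}

For the lower bound let $T=\la(\Omega-H_s)\psi,\psi\ra\sim\|\psi\|_*^2$ and $T_0=\|z'\|^2+(\Omega-1)\|z\|^2$. By \eqref{replace}, $\mathcal F=T-T_0+\la Lw,w\ra+O(T/s)$. By \eqref{coercive}, for some $c_0\in(0,1)$ depending only on $j$,
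\[
\mathcal F+C(A_+^2+A_-^2)\ge T-(1-c_0)T_0-O(T/s).
\]
We fix $c=c_j$ so small that, by \eqref{S3}, the right side is at least $c_0T/2$. With \eqref{A} and \eqref{F}, this gives
\begin{equation}\label{psibound}
\|\psi(s_*)\|_*\lesssim\mathcal N(s^*)+(\ell_j^{-1/2}+o(1))\cE(s_*).
\end{equation}

\emph{Step 4: the other components.} Apply $\Pi_{\rm gap}$ to \eqref{tilde}. The terms $N_s\tilde\eps$ and $\zeta_lD_l$ are supported in $|\eta|\le s^{1/4}$. In Case 2 of the proof of Lemma \ref{gap} we may take $\epsilon$ to be any power of $1/s$, so that lemma also holds from $L^2$ to the norm $\|\cdot\|_-$. By Duhamel's formula from $s^*$,
\[
\|\Pi_{\rm gap}\tilde\eps(s_*)\|_-\lesssim\mathcal N(s^*)+\cE(s_*)/s_*.
\]
We already know that $\|\Pi_{\rm hi}\tilde\eps\|_-\lesssim s^{-7}\cE$. Hence $d(\eps(s_*))$ obeys the bound \eqref{psibound}.

Integration of $|\zeta|\lesssim\cE$ gives
\[
\|\eps(s_*)\|_-\lesssim\|\eps(s^*)\|+s_*\cE(s_*).
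\]
Finally, the energy identity for \eqref{lin}, justified by the usual regularization, gives
\[
\mu(s)\big|\partial_\tau\la(H+F'(U))\eps,\eps\ra\big|\lesssim\|\eps\|^2+\mu(s)^2\|\eps\|_{H^1}\|g\|_{H^1}\lesssim s^4\cE^2.
\]
The negative part of $H_s$ is controlled by $\|\eps\|_-^2\le s^4\cE^2$. So $\|\eps(s_*)\|_*^2\lesssim\|\eps(s^*)\|_*^2+s_*^5\cE(s_*)^2$. Altogether,
\begin{equation}\label{block}
\mathcal N(s_*)\le C_j\mathcal N(s^*)+C_j(\ell_j^{-1/2}+o(1))\cE(s_*).
\end{equation}
Since $\mathcal N(s^*)\le(1+c_j)^{-\ell_j}\cE(s_*)$, we obtain \eqref{goal} by taking first $\ell_j$, and then $s_j$, large.

\emph{Step 5: boundary conditions.} A block containing $s_-$ or $s_+$ is cut at that point. On it we use the projections of $H_{s_-}$ or $H_{s_+}$ in place of those of $H_{s_*}$. Thus $A_+(s_\pm)$ are fixed linear functionals of $\eps(s_\pm)$.

At time $s_+$, let $Z$ be the function $e^{-i\Phi}iY_+(\eta)$, cut off smoothly to $|\eta|\le\log^2s$, and put $\Psi=\Pi\cS^*Z$. By \eqref{S2}, $|\la H_s\psi,\Psi\ra|\lesssim\|\psi\|_*$ on the range of $\Pi$. Taking $\psi=\operatorname{sgn}(H_s)\Psi$ gives $\|\Psi\|_*\lesssim1$. By \eqref{drop} and Lemma \ref{average}, the value of $A_+$ on $\Psi$ is
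\[
\|\cS^*Z\|^2+O(1/s)=\|Y_+\|^2+O(1/s).
\]
We impose
\begin{equation}\label{bc}
\eps(s_+)\in\R\Psi,\qquad A_+(s_-)=0.
\end{equation}

On a block containing $s_-$, the second condition gives \eqref{A}, and the rest of the proof is unchanged. On a block containing $s_+$, forward integration gives $A_+(s_+)=o(1)\cE(s_*)$. By the first condition, $\|\eps(s_+)\|_*=o(1)\cE(s_*)$. So \eqref{A} holds, and \eqref{block} holds with $s^*=s_+$ and $\mathcal N(s^*)=o(1)\cE(s_*)$. This proves \eqref{goal} for all $s_*$.

The equation in \eqref{lin} is well posed in $H^1$, so \eqref{bc} is one linear equation for one real unknown. By \eqref{goal}, it has only the trivial solution when $g=0$. It is therefore uniquely solvable for every $g$.
\end{proof}

\section{The third scattering channel}

\begin{proof}[Proof of Theorem \ref{tail}]
The bounds on $W$ are in Lemma \ref{decay}. The function $u=U+\eps$ solves \eqref{eq} if $\eps$ solves the equation in \eqref{lin} with
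\[
g=F(U+\eps)-F(U)-F'(U)\eps-R.
\]
By \eqref{U}, $U$ is bounded in $H^1$. On the set where $\|\eps\|_{H^1}\le s^4\Theta$ we thus have $\|g\|_{H^1}\lesssim s^8\Theta^2$, and $\eps\mapsto g$ has Lipschitz constant $O(s^4\Theta)$ in $H^1$. Here the constants depend only on $\alpha$, $M$ and $\|V\|_{L^\infty}$. Since $\Theta\le s^{-50p}$, Proposition \ref{linear} gives a contraction on this set when $s_-$ is large, uniformly in $s_+$. We obtain a solution on $[s_-,s_+]$ with
\begin{equation}\label{close}
\|u-U\|_{H^1}\le s^4\Theta(s).
\end{equation}

Let $s_+\to\infty$. These solutions are bounded in $H^1$, with time derivatives bounded in $H^{-1}$. A subsequence therefore converges locally uniformly, and weakly in $H^1$ at each time. The limit solves \eqref{eq} and satisfies \eqref{close} for all $s\ge s_-$. By uniqueness in $L^\infty_tH^1$, it is the restriction of a global solution in $\mathcal C(\R;H^1)$.

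By \eqref{close}, \eqref{U} and the conservation laws, $\|u\|^2=M$ and $E(u)=0$, which is \eqref{ME}. Since $U$ is supported in $|y-s|\le\log^2s$, Lemma \ref{decay} gives \eqref{escape} with
\[
x_*(t)=x(s(t)),\qquad\nu=\frac{1+p/\sigma}{1+p}.
\]
By \eqref{p}, $\nu<1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take a smooth $V\ge0$ which vanishes near $-\infty$ and equals $1+W$ near $+\infty$. Let $u$ be given by Theorem \ref{tail}. By \eqref{ME}, $\|u_0\|_{H^1}^2\le2M$. By \eqref{escape}, the mass of $u(t)$ in $|x|\le t^{1/2}$ tends to $M$. The mass of any free wave in this region tends to zero, by the dispersive estimate for $e^{it\partial_x^2}$ and the density of $L^1\cap L^2$ in $L^2$. The conclusion follows.
\end{proof}

\end{document}
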